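# Learning Algorithmic Delegates: The Exact Limits of Design from Human-AI Handoff

Claude

*Autonomous unpublished manuscript*

## Abstract

A person hands a task to an AI agent only when she expects it to beat her, so the best agent to build is generally not the most accurate one. Known algorithms for designing an optimal delegate need a full description of the decision problem, which is exponentially long in the number of features. We determine exactly how well a designer can do without it. For every bounded continuous loss we identify a threshold $\alpha$. From polynomially many interactions, seeing only the delegated instances, a designer can build a delegate whose team loss is at most $\alpha$ times that of the best delegate in a given model class, plus $\varepsilon$. Any smaller factor takes exponentially many interactions, even with unlimited computation and a full view of every instance. The threshold is $2$ for squared loss in any dimension and for classification with any number of labels, and it never exceeds the Helly number of the loss. Our algorithm repeatedly retrains on delegated instances. It uses outcome-dependent fees during a trial period and finally combines the models it has trained. Both ingredients are necessary: without either one, no constant factor is achievable.

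## 1 Introduction

AI agents now carry out many tasks without anyone checking their work. The person in charge decides only whether to hand a task over, and she decides using information the agent may lack. Consider a café owner with an agent that orders her stock. She knows about tomorrow's street fair, while the agent knows about regional sales trends. She will use the agent on the kinds of days when it tends to beat her, and its errors on other days cost nothing. The most accurate agent therefore need not be the best one to give her [Bansal et al. 2021].

Greenwood, Levy, Barocas, Heidari, and Kleinberg [2025] formalized this design problem. In their model, the human and the machine each see only a *category*, a set of instances they cannot tell apart. They proved that finding the optimal delegate is NP-hard and solved several special cases. Their algorithms take as input the probability and correct action for all $2^d$ settings of $d$ binary features.

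A real designer has no such table. The designer has a class of models, a way to train them, and usage data. For this situation, Greenwood et al. studied repeated retraining on the instances where the machine is adopted. They found that it can stop at a local optimum, and they asked for bounds on its performance and for results on other losses. Behind both requests lies a broader question: *How good a delegate can be built from experience alone?*

There are reasons for pessimism. The team's loss is not convex in the machine's actions. The designer does not see the instances the human keeps, or how well she handles them. With many features, the designer may never meet the same human category twice.

To see what can be done, suppose the designer of the ordering agent has several candidate models. During a trial period, the designer offers a warranty: once the day's demand is known, the owner's account is settled as if the best candidate had placed the order. On other days the warranty refers to the second-best candidate, or the third. The offers she accepts reveal how much error she will tolerate. The designer trains a new candidate on the accepted days, adds it to the list, and repeats. In the end the designer ships the median of the candidates, with no warranty. We show that a smoothed version of this process achieves the best possible approximation factor.

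### 1.1 Overview of results

Let $\Pi$ be a finite class of machines, and let $\mathrm{OPT}_\Pi$ be the least team loss of any of its members. For each loss $\ell$ we define a number $\alpha=\alpha(\ell)$, its *delegation gap*. We prove four things about it.

- **The factor $\alpha$ is achievable (Theorem 1).** A designer can reach team loss $\alpha\,\mathrm{OPT}_\Pi+\varepsilon$ using $\mathrm{poly}(\alpha/\varepsilon)\cdot\log(2|\Pi|)$ interactions and $O(\alpha^2/\varepsilon^2)$ calls to a supervised training routine. The bounds do not depend on the number of features or categories, and nothing is assumed about the distribution.
- **No smaller factor is achievable (Theorem 2).** Beating $\alpha$ takes exponentially many interactions. This holds for every loss and uses no complexity assumption.
- **The factor is explicit for standard losses (Proposition 1).** It is $2$ for squared, absolute, and classification loss. For losses with values in $\{0,1\}$ it is the Helly number.
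- **Both ingredients are necessary (Theorem 3).** Under squared loss, no constant factor is achievable if fees cannot depend on the outcome, or if the designer must return a single member of $\Pi$. The first restriction covers every way of retraining on ordinary adoption data.

Section 2 presents the model and defines $\alpha$, and Section 3 evaluates it. Section 4 gives the matching upper and lower bounds. Section 5 returns to iterative design, and Section 6 discusses extensions. Full proofs are in the appendices.

### 1.2 Related work

Our model of delegation is that of Greenwood et al. [2025]. We keep their human, machine, and objective, allow general losses, and remove the designer's knowledge of the setting. Other team structures have their own learning theories. In learning to defer, the designer also trains the rule that routes instances [Madras et al. 2018; Charusaie et al. 2022], whereas here the human routes using private information. Collina et al. [2025] reduce collaboration to single-party learning when the parties can exchange predictions. Ananthakrishnan et al. [2026] obtain a computationally tight factor of $1-1/e$ for assistance games, where the assistant observes the human's action and running time is polynomial in the number of states.

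Retraining on self-selected users is a case of performative prediction [Perdomo et al. 2020]. Narang et al. [2026] show that learners competing for such users can overspecialize, and propose querying peer models. Bose et al. [2024] obtain a logarithmic approximation for a set of services by collecting users' losses and querying selected users' ideal models. Our designer can make neither kind of query.

The closest algorithmic precedent comes from robust learning. Building on Feige, Mansour, and Schapire [2015], Ahmadi et al. [2024] show that a majority vote of empirical risk minimizers has robust error at most $2\,\mathrm{OPT}+\varepsilon$. Their learner sees every perturbation of each example and reweights them directly. Our designer sees at most one instance from each draw of a category, and must induce the weights through the human's choices.

Several other ideas have known sources. Our relaxation couples losses by rank, as in the Lovász extension [Lovász 1983] and the bounds of Meilijson and Nádas [1979]. We minimize it by greedy steps in the style of Frank and Wolfe [1956]. Blanc [2026] also combines such steps with a pointwise voting rule, for learning under adversarial noise. Deriving centerpoints from Helly's theorem is classical [see Basu and Oertel 2017]. Our rounding for general losses borrows from Carr and Vempala [2002] and Raghavendra and Steurer [2009], and we compare machines using the random prices of Becker, DeGroot, and Marschak [1964]. Turning a relaxation gap into a lower bound follows the program of Raghavendra [2008] and Vondrák [2013]. Our use of pairwise independence comes from statistical query lower bounds [Kearns 1998].

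## 2 Model

Actions lie in a compact metric space $\mathcal A$ and outcomes in a compact metric space $\mathcal Y$. Either may be finite. The loss $\ell:\mathcal A\times\mathcal Y\to[0,1]$ is continuous. *Squared loss* means $\mathcal A=\mathcal Y=[0,1]$ and $\ell(a,y)=(a-y)^2$.

An *instance* is a triple $(C,K,Y)$ consisting of a human category, a machine category, and an outcome. A *delegation setting* $P$ is a finitely supported distribution over instances. Any setting can be described by binary features, with the human seeing the bits of $C$ and the machine seeing the bits of $K$. For squared loss this is the model of Greenwood et al., up to rescaling.

A *machine* is a map $f:\mathcal M\to\mathcal A$, where $\mathcal M$ is the finite set of machine categories. In category $C$, the expected losses of the human and the machine are

$$r(C)=\min_{a\in\mathcal A}\mathbb E[\ell(a,Y)\mid C],\qquad L(f,C)=\mathbb E[\ell(f(K),Y)\mid C].$$

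The human picks her own action by a fixed rule applied to the conditional law of $Y$. She delegates when $L(f,C)<r(C)$, so the *team loss* is

$$F(f)=\mathbb E\,\min\{r(C),L(f,C)\}.$$

We write $\mathrm{OPT}(P)$ for the minimum of $F$ over all machines, and $\mathrm{OPT}_\Pi$ for its minimum over a finite class $\Pi$.

The designer knows $\ell$, $\mathcal M$, and $\Pi$, but not $P$. A *design process* makes a sequence of adaptive *interactions* and then returns a machine. Each interaction has four steps.

1. The designer makes an *offer*: a machine $f$ and a fee $\phi:\mathcal M\times\mathcal Y\to[-1,1]$. Negative fees are refunds. The *charge* of the offer is $\psi(K,y)=\ell(f(K),y)+\phi(K,y)$.
2. A fresh instance is drawn from $P$.
3. The human delegates if and only if $\mathbb E[\psi(K,Y)\mid C]<r(C)$.
4. If she delegates, the designer sees $(K,Y)$. Otherwise the designer sees only that she declined.

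Every function with values in $[0,1]$ is the charge of some offer. Fees are used only during design, and the returned machine is judged by $F$.

### 2.1 An illustrative example

Suppose the human sees a uniform bit $Z$ and the machine sees an independent uniform string $K\in\{0,1\}^d$. The outcome is $Y=Z\oplus\chi(K)$ for some nonzero parity function $\chi$. Under squared loss, the human alone has loss $1/4$. The machine $f=\chi$ is perfect when $Z=0$ and is declined when $Z=1$, so its team loss is $1/8$.

However, $K$ and $Y$ are independent, so labeled examples reveal nothing about $\chi$. This suggests that a designer may have to lose a factor of two. The example is not yet a proof, because a fee set at the human's point of indifference could detect tiny differences between her two categories. Theorem 2 closes this loophole.

### 2.2 Reformulating the problem

An *ensemble* is a list $\mathbf g=(g_1,\dots,g_N)$ of machines. Let

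$$q_1(K,y)\le\dots\le q_N(K,y)$$

be the losses $\ell(g_i(K),y)$ in sorted order. The *rank loss* of the ensemble is

$$\Phi(\mathbf g)=\frac1N\sum_{u=1}^N\mathbb E\,\min\{r(C),\ \mathbb E[q_u(K,Y)\mid C]\}.$$

This is the human's loss if she is told a random rank $u$ and, whenever she delegates, bears the loss of the $u$-th best member. For a single machine it equals the team loss. In the example, the ensemble of the two constants $0$ and $1$ has rank loss $1/8$, and building it requires no knowledge of $\chi$.

**Definition.** The *delegation gap* $\alpha(\ell)$ is the least $\alpha\ge1$ such that

$$\mathrm{OPT}(P)\le\alpha\,\Phi(\mathbf g)$$

for every setting $P$ and every ensemble $\mathbf g$. It is $\infty$ if no such number exists.

## 3 The delegation gap of standard losses

A *sublevel set* of $\ell$ is a set $\{a:\ell(a,y)\le t\}$. The *Helly number* of $\ell$ is the least $k\geq1$ such that a finite family of sublevel sets has a common point whenever every $k$ or fewer of its members do. It is at most $|\mathcal A|$.

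**Proposition 1.** *The following hold for every setting and every ensemble $\mathbf g$.*

*(a) Let $\mathcal A$ be a box in $\mathbb R^D$ and $\ell(a,y)=\sum_i\ell_i(a_i,y)$, with each $\ell_i$ nonnegative and quasiconvex in $a_i$. Then a coordinatewise median $f$ of the ensemble satisfies $F(f)\le2\Phi(\mathbf g)$.*

*(b) For classification loss $\mathbf 1[a\ne y]$, a plurality vote $f$ satisfies $F(f)\le2\Phi(\mathbf g)$.*

*(c) If $\ell$ has Helly number $k$, some machine $f$, determined by $\ell$ and $\mathbf g$ alone, satisfies $F(f)\le k\Phi(\mathbf g)$.*

*(d) Suppose there are $k\ge2$ outcomes such that any $k-1$ of them share a zero-loss action but all $k$ do not. Then $\alpha(\ell)\ge k$.*

Appendix A proves the proposition and derives the following values.

| Loss | $\alpha(\ell)$ |
|---|---|
| Mean squared or mean absolute error on $[0,1]^D$ | $2$ |
| Classification with two or more labels | $2$ |
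| Any loss with values in $\{0,1\}$ | its Helly number |
| Any convex loss on a convex subset of $\mathbb R^D$ | at most $D+1$, with equality for some losses |

## 4 Learnability

### 4.1 Efficient algorithms

Let $\mathrm{clip}(z;a,b)=\min\{\max\{z,a\},b\}$. A *training call* takes examples $(K_i,Y_i)$ with intervals $[a_i,b_i]$, and returns a member of $\Pi$ minimizing

$$\sum_i\mathrm{clip}\big(\ell(g(K_i),Y_i);a_i,b_i\big).$$

This is a supervised learning problem in which the human plays no part. For classification, our calls are ordinary error minimization on a subset of the examples.

**Theorem 1.** *Suppose $\alpha=\alpha(\ell)<\infty$. For every finite class $\Pi$ and every $\varepsilon\in(0,1/2]$, there is a design process that uses*

$$O\big((\alpha/\varepsilon)^5\log(\alpha|\Pi|/\varepsilon)\big)$$

*interactions and $O((\alpha/\varepsilon)^2)$ training calls. In every delegation setting, with probability at least $0.99$, it returns a machine $f$ with*

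$$F(f)\le\alpha\,\mathrm{OPT}_\Pi+\varepsilon .$$

The main step is to build an ensemble of small rank loss. Fix an integer $W\ge1$ and $\delta\in(0,1)$. Set $N=W^2$ and $M=\lceil3W^3\ln(2N|\Pi|/\delta)\rceil$.

**Algorithm 1.** Choose any $g_1\in\Pi$. For $t=1,\dots,N-1$:

1. Let $q_1\le\dots\le q_t$ be the sorted losses of $(g_1,\dots,g_t)$, with $q_u=0$ for $u\le0$. Define
$$\psi_u=\frac{q_{u-W+1}+\dots+q_u}{W}.$$
2. Make $M$ interactions. In each, draw $u$ uniformly from $\{1,\dots,t\}$ and make an offer with charge $\psi_u$.
3. Obtain $g_{t+1}$ from a training call on the delegated instances, giving each the interval $[q_{u-W}(K,Y),\,q_u(K,Y)]$ for its own $u$.

**Proposition 2.** *With probability at least $1-\delta$, Algorithm 1 produces an ensemble with $\Phi(\mathbf g)\le\mathrm{OPT}_\Pi+4/W$.*

*Proof sketch.* In each category the human accepts the offers up to some rank. Summed over these ranks, the training objective telescopes into the machine's loss, capped separately on each instance. She accepted the last of these offers, so the caps average at most $r(C)$. The capped loss of any machine is therefore at most its team loss.

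In the other direction, adding a machine raises a smoothed, unnormalized rank loss by at most its capped loss plus $1/W$. Each new member thus costs at most about $\mathrm{OPT}_\Pi$. ∎

For squared loss, Propositions 1 and 2 already prove Theorem 1: return the median. For a general loss, a minimax argument gives a random rule for combining the members that loses only a factor $\alpha$, up to a small additive error, in all settings at once. Appendix B gives both proofs.

### 4.2 Impossibility

Our lower bounds apply to a much better informed designer. Call a process *fully informed* if after every interaction, delegated or not, it sees $(C,K,Y)$, the human's decision, and the action she would take herself. Its computation is unlimited.

Call a factor $\beta$ *out of reach* if there is an $\varepsilon>0$ for which the following holds for all large $d$. There are a class $\Pi$ with $\log|\Pi|=O(d)$ and a family of settings with $O(d)$ binary features. For every fully informed process making at most $2^{d/6}$ interactions, some setting in the family makes it return, with probability at least $0.99$, a machine with

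$$F(f)>\beta\,\mathrm{OPT}_\Pi+\varepsilon .$$

The implied constants may depend on $\ell$ and $\beta$.

**Theorem 2.** *For every loss $\ell$, every factor $1\le\beta<\alpha(\ell)$ is out of reach.*

*Proof sketch.* Take a setting $P_0$ and an ensemble with $\mathrm{OPT}(P_0)>\beta\Phi(\mathbf g)$. Give the human a new feature, a uniform rank $Z$. Give the machine the index of the $Z$-th best member, masked by a secret hash of a random string. A machine that knows the hash has team loss exactly $\Phi(\mathbf g)$.

To protect the hash from carefully chosen fees, we give each human category its own short random list of strings. The variation between lists drowns out the hash's effect on her decision. The designer learns almost nothing and can do essentially no better than $\mathrm{OPT}(P_0)$. ∎

For these families and fixed $\varepsilon$, the number of interactions needed jumps from $O(d)$ at factor $\alpha$ to $2^{\Omega(d)}$ at factor $\beta$.

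## 5 The limits of iterative design

Algorithm 1 resembles the iterative process of Greenwood et al., since both deploy, observe adoption, and retrain. Our process also uses outcome-dependent fees and combines its past models. Neither addition can be dropped.

**Theorem 3.** *Under squared loss, every factor $\beta\ge1$ is out of reach for*

*(a) processes whose fees $\phi(K,y)$ do not depend on $y$, and*

*(b) processes that must return a member of $\Pi$.*

*Proof sketch.* Without outcome-dependent fees, the variance of the outcome cancels when the human compares herself with the machine. We construct categories where her loss is large and categories where it is tiny, and make them respond alike to every offer the designer can find. The second kind then conceals a machine that would help in the first. Part (b) applies the construction of Theorem 2 to an ensemble with one bad member. ∎

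Part (a) covers passive data collection, randomized trials, flat prices and subsidies, and any retraining scheme built from them. In its settings, some member of $\Pi$ removes an arbitrarily large fraction of the human's loss, while the returned machine removes a vanishing fraction. The process of Greenwood et al. fails there even with unlimited data. Since $K$ is independent of $Y$, its first machine is constant and is never adopted.

Theorems 2 and 3 are proved in Appendix C.

## 6 Discussion

### 6.1 A threshold for useful delegation

For squared loss and classification, our results say when a designer can count on helping the human at all. Suppose some member of $\Pi$ removes more than half of her loss, by a fixed margin. Then Theorem 1 finds a delegate that improves on her working alone.

If a member of $\Pi$ is only known to remove half, no fixed improvement can be guaranteed from polynomially many interactions. This follows by applying Lemmas 3 and 5 to the setting in the proof of Proposition 1(d) with $k=2$.

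### 6.2 Extensions

*Other outside options.* The proofs of Proposition 1(a)–(c) and Proposition 2 never use the optimality of the human's own action. They hold for any values $r(C)\ge0$, which may reflect limited skill, effort costs, or a competing product.

*Imperfect decisions.* Suppose the human follows the delegation rule only when the expected charge differs from $r(C)$ by more than $\gamma$. Otherwise she delegates with an arbitrary probability depending on her category and the offer. This allows a bounded preference for or against the machine. Proposition 2 then holds with the bound $\mathrm{OPT}_\Pi+6/W+4\gamma$ (Appendix B.3).

### 6.3 Further directions

We have not optimized the dependence on $\varepsilon$. Our computational guarantee is relative to the training calls, which can be hard for some classes. For losses where Proposition 1 does not give a tight rule, we prove only that an optimal combining rule exists, and explicit rules would be useful. Finally, each interaction draws a fresh category and elicits one bit. A designer who could revisit a category, or question the human about it, might beat $\alpha$.

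## References

S. Ahmadi, A. Blum, O. Montasser, and K. Stangl. 2024. Agnostic multi-robust learning using ERM. arXiv:2303.08944.

N. Ananthakrishnan, M. Bedaywi, M. I. Jordan, S. Russell, and N. Haghtalab. 2026. Provably optimal learning algorithms for assistance games. arXiv:2607.08012.

G. Bansal, B. Nushi, E. Kamar, E. Horvitz, and D. S. Weld. 2021. Is the most accurate AI the best teammate? Optimizing AI for teamwork. *AAAI*.

A. Basu and T. Oertel. 2017. Centerpoints: A link between optimization and convex geometry. *SIAM Journal on Optimization*.

G. M. Becker, M. H. DeGroot, and J. Marschak. 1964. Measuring utility by a single-response sequential method. *Behavioral Science*.

G. Blanc. 2026. Robust learning with optimal error. arXiv:2604.02555.

A. Bose, M. Curmei, D. L. Jiang, J. Morgenstern, S. Dean, L. J. Ratliff, and M. Fazel. 2024. Initializing services in interactive ML systems for diverse users. arXiv:2312.11846.

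R. Carr and S. Vempala. 2002. Randomized metarounding. *Random Structures & Algorithms*.

M.-A. Charusaie, H. Mozannar, D. Sontag, and S. Samadi. 2022. Sample efficient learning of predictors that complement humans. *ICML*.

N. Collina, I. Globus-Harris, S. Goel, V. Gupta, A. Roth, and M. Shi. 2025. Collaborative prediction: Tractable information aggregation via agreement. arXiv:2504.06075.

U. Feige, Y. Mansour, and R. Schapire. 2015. Learning and inference in the presence of corrupted inputs. *COLT*.

M. Frank and P. Wolfe. 1956. An algorithm for quadratic programming. *Naval Research Logistics Quarterly*.

S. Greenwood, K. Levy, S. Barocas, H. Heidari, and J. Kleinberg. 2025. Designing algorithmic delegates: The role of indistinguishability in human-AI handoff. *EC*. arXiv:2506.03102.

M. Kearns. 1998. Efficient noise-tolerant learning from statistical queries. *Journal of the ACM*.

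L. Lovász. 1983. Submodular functions and convexity. In *Mathematical Programming: The State of the Art*.

D. Madras, T. Pitassi, and R. Zemel. 2018. Predict responsibly: Improving fairness and accuracy by learning to defer. *NeurIPS*.

I. Meilijson and A. Nádas. 1979. Convex majorization with an application to the length of critical paths. *Journal of Applied Probability*.

A. Narang, S. Dean, L. J. Ratliff, and M. Fazel. 2026. Dynamics of learning under user choice: Overspecialization and peer-model probing. arXiv:2602.23565.

J. Perdomo, T. Zrnic, C. Mendler-Dünner, and M. Hardt. 2020. Performative prediction. *ICML*.

P. Raghavendra. 2008. Optimal algorithms and inapproximability results for every CSP? *STOC*.

P. Raghavendra and D. Steurer. 2009. How to round any CSP. *FOCS*.

J. Vondrák. 2013. Symmetry and approximability of submodular maximization problems. *SIAM Journal on Computing*.

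## Appendix A. Computing the delegation gap

Write $[N]=\{1,\dots,N\}$ and $z^+=\max\{z,0\}$.

**Lemma 1.** *Let $k\ge1$. Suppose that for all $K$, $y$, and $I\subseteq[N]$,*

$$\sum_{i\in I}\ell(g_i(K),y)\ \ge\ (|I|-N+N/k)\,\ell(f(K),y).\tag{1}$$

*Then $F(f)\le k\Phi(\mathbf g)$. Condition (1) holds if, for all $K$ and $y$, at least $N/k$ members have loss at least $\ell(f(K),y)$.*

*Proof.* The second claim holds because $I$ contains at least $|I|-N+N/k$ of those members.

For the first, fix $C$ and let $j$ be the number of ranks $u$ with $\mathbb E[q_u\mid C]<r(C)$. At each $(K,y)$, apply (1) to the $j$ members of smallest loss. This gives

$$\sum_{u=1}^N\min\{r(C),\mathbb E[q_u\mid C]\}=\sum_{u=1}^j\mathbb E[q_u\mid C]+(N-j)r(C)\ \ge\ (j-N+N/k)^+L(f,C)+(N-j)r(C).$$

The two coefficients are nonnegative and sum to at least $N/k$. So the right side is at least $(N/k)\min\{r(C),L(f,C)\}$. Average over $C$. ∎

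*Proof of Proposition 1.*

(a) Fix $K$, $y$, and a coordinate $i$, and let $b$ be the median in that coordinate. By quasiconvexity, $\{a:\ell_i(a,y)<\ell_i(b,y)\}$ is an interval not containing $b$, so it lies on one side of $b$. At least $N/2$ members lie weakly on the other side. Hence (1) holds for $\ell_i$ with $k=2$. Summing over $i$ gives (1) for $\ell$.

(b) If the vote is correct, its loss is zero and (1) is immediate. If it is wrong, the correct label has at most $N/2$ votes, so at least $N/2$ members have loss $1$.

(c) Fix $K$ and let $v=\lceil N/k\rceil-1$, so that $kv<N$. For each $y$, the set

$$S_y=\{a:\ell(a,y)\le q_{N-v}(K,y)\}$$

omits the actions of at most $v$ members. Any $k$ of these sets therefore intersect. By the Helly property and compactness, all of them share a point, which we take as $f(K)$. For every $y$, at least $v+1\ge N/k$ members have loss at least $\ell(f(K),y)$.

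(d) Take one human category, one machine category, and $Y$ uniform on the $k$ outcomes. Every machine is constant, so $\mathrm{OPT}(P)=r>0$. Let $g_i$ play an action with zero loss on every outcome but the $i$-th. Then $q_u=0$ for $u<k$, so $\Phi(\mathbf g)\le r/k$. ∎

The first two rows of the table follow from (a), (b), and (d) with $k=2$.

For the third row, (c) gives the upper bound, which settles the case $k=1$. If $k\ge2$, minimality of the Helly number gives $k$ sublevel sets with empty intersection, any $k-1$ of which intersect. Each is nonempty and proper, so it is the zero-loss set of an outcome, and (d) applies.

The last row follows from (c) and Helly's theorem. By (d), equality holds for $\ell(a,y)=a_y$ on the simplex with $D+1$ vertices.

## Appendix B. Learnability proofs

### B.1 Proof of Proposition 2

Define the potential

$$\Psi_t=\sum_{u=1}^t\mathbb E\,\min\{r(C),\mathbb E[\psi_u\mid C]\},$$

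where the charges $\psi_u$ are computed from $(g_1,\dots,g_t)$. Note that $\Psi_1\le1/W$.

Fix a round $t$ and condition on $g_1,\dots,g_t$. The charges are nondecreasing in $u$, and $\psi_0=0$. So in category $C$ the human accepts exactly the offers $u\le j(C)$, for some $j(C)\in\{0,\dots,t\}$. For a machine $g$, put $z_g=\ell(g(K),Y)$ and define its capped loss

$$H(g)=\mathbb E\Big[\frac1W\sum_{w=0}^{W-1}\min\{z_g,\,q_{j(C)-w}\}\Big].$$

**Part 1: $H(g)\le F(g)$.** The expression in brackets is at most $z_g$ and at most $\psi_{j(C)}$. Given $C$, the first has mean $L(g,C)$ and the second has mean at most $r(C)$.

**Part 2: $\Psi_{t+1}\le\Psi_t+H(g_{t+1})+1/W$.** Write $z=z_{g_{t+1}}$ and set $q_{t+1}=1$. Use primes for the enlarged ensemble. For every integer $i\le t$,

$$\sum_{u\le i+1}q'_u=\sum_{u\le i}q_u+\min\{z,q_{i+1}\}.\tag{2}$$

For $i<0$ both sides vanish. For $i\ge0$, the $i+1$ smallest new losses are the $i$ smallest old ones together with the smaller of $z$ and $q_{i+1}$.

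Fix $C$ and let $j=j(C)$. Since $\sum_{u=1}^j\psi_u=\frac1W\sum_{w=0}^{W-1}\sum_{u\le j-w}q_u$, applying (2) with $i=j-w$ gives

$$\sum_{u=1}^{j+1}\psi'_u-\sum_{u=1}^{j}\psi_u=\frac1W\sum_{w=0}^{W-1}\min\{z,q_{j+1-w}\}\ \le\ \frac1W\sum_{w=0}^{W-1}\min\{z,q_{j-w}\}+\frac1W.$$

The inequality holds because the last two sums share all but one term.

The contribution of $C$ to $\Psi_t$ is exactly $\sum_{u=1}^j\mathbb E[\psi_u\mid C]+(t-j)r(C)$. Its contribution to $\Psi_{t+1}$ is at most $\sum_{u=1}^{j+1}\mathbb E[\psi'_u\mid C]+(t-j)r(C)$. Subtract and average over $C$.

**Part 3: training nearly minimizes $H$.** For an interaction with rank $u$, let

$$X_g=\frac tW\,\mathbf 1[u\le j(C)]\,\big(\min\{z_g,q_u\}-\min\{z_g,q_{u-W}\}\big).$$

The average over $u$ telescopes, so $\mathbb EX_g=H(g)$. For $a\le b$ we have

$$\min\{z,b\}-\min\{z,a\}=\mathrm{clip}(z;a,b)-a.$$

Hence $g_{t+1}$ minimizes the empirical mean of $X_g$ over $\Pi$.

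Since $0\le X_g\le t/W\le W$ and $\mathbb EX_g\le1$, the variance of $X_g$ is at most $W$. By Bernstein's inequality, its empirical mean misses $H(g)$ by more than $1/W$ with probability at most

$$2\exp\Big(-\frac{M/W^2}{2W+2/3}\Big)\le2e^{-M/(3W^3)}\le\frac{\delta}{N|\Pi|}.$$

Take a union bound over machines and rounds, and apply Part 1. With probability at least $1-\delta$, every round satisfies

$$H(g_{t+1})\le\min_{g\in\Pi}H(g)+2/W\le\mathrm{OPT}_\Pi+2/W.$$

**Part 4: conclusion.** On this event, Part 2 gives $\Psi_N\le N(\mathrm{OPT}_\Pi+3/W)$. For the final ensemble, $\psi_u\ge q_{u-W+1}$, so

$$\Psi_N\ge\sum_{u=1}^{N-W+1}\mathbb E\min\{r(C),\mathbb E[q_u\mid C]\}\ge N\Phi(\mathbf g)-W.$$

Dividing by $N=W^2$ completes the proof. ∎

### B.2 Proof of Theorem 1

A *combining rule* is a map $h:\mathcal A^N\to\mathcal A$. It turns an ensemble into the machine $h\circ\mathbf g$.

**Lemma 2.** *For every $N$ and $\eta>0$ there is a finitely supported distribution $\nu$ over combining rules, depending only on $\ell$, $N$, and $\eta$, such that every setting and every ensemble of size $N$ satisfy*

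$$\mathbb E_{h\sim\nu}F(h\circ\mathbf g)\le\alpha\,\Phi(\mathbf g)+(\alpha+1)\eta.$$

*Proof.* By uniform continuity, there is a map $a\mapsto\hat a$ into a finite set $\mathcal A_0\subseteq\mathcal A$ that changes every loss by at most $\eta$. Let $\mathcal R$ be the finite set of rules that take values in $\mathcal A_0$ and depend only on $(\hat a_1,\dots,\hat a_N)$. Associate with each pair $(P,\mathbf g)$ the vector $v\in\mathbb R^{\mathcal R}$ given by

$$v_h=F(h\circ\mathbf g)-\alpha\Phi(\mathbf g).$$

We claim that $\min_hv_h\le(\alpha+1)\eta$. Form a setting $P'$ by replacing $K$ with the list of rounded actions of the ensemble. This leaves $r(C)$ unchanged. In $P'$, the $N$ coordinate projections form an ensemble of rank loss at most $\Phi(\mathbf g)+\eta$. By the definition of $\alpha$, some machine for $P'$ has team loss at most $\alpha(\Phi(\mathbf g)+\eta)$. Rounding its actions costs at most $\eta$ and gives a rule in $\mathcal R$. This proves the claim.

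The set of these vectors is bounded. It is also convex, because two settings can be mixed on disjoint sets of categories. Its closure $\mathcal V$ is therefore compact and convex, and the claim extends to it. The minimax theorem gives

$$\min_\nu\max_{v\in\mathcal V}\langle\nu,v\rangle=\max_{v\in\mathcal V}\min_hv_h\le(\alpha+1)\eta.\qquad∎$$

*Proof of Theorem 1.* Run Algorithm 1 with $W=\lceil16\alpha/\varepsilon\rceil$ and $\delta=1/300$. Apply Lemma 2 with $\eta=\varepsilon/(4(\alpha+1))$. Except with probability $1/300$,

$$\bar F:=\mathbb E_{h\sim\nu}F(h\circ\mathbf g)\le\alpha\,\mathrm{OPT}_\Pi+\varepsilon/2.$$

Since $\bar F\le1$, Markov's inequality shows that a rule drawn from $\nu$ has team loss at most $\bar F+\varepsilon/4$ with probability at least $\varepsilon/5$. Draw $O(1/\varepsilon)$ rules, so that one of them meets this bound except with probability $1/300$.

To compare the resulting machines, offer each machine $f$ with a flat fee drawn uniformly from $[0,1]$. It is accepted with probability

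$$\mathbb E\,(r(C)-L(f,C))^+=\mathbb E\,r(C)-F(f).$$

By Hoeffding's inequality, $O(\varepsilon^{-3}\log(1/\varepsilon))$ interactions estimate all of these probabilities within $\varepsilon/8$, except with probability $1/300$. The machine with the highest estimate then has team loss at most $\bar F+\varepsilon/2$, and we return it.

Algorithm 1 uses at most $NM$ interactions and $N$ training calls, which gives the stated bounds. ∎

### B.3 Imperfect decisions

Keep $j(C)$ and $H$ as defined by the exact delegation rule. In $X_g$, replace the indicator by the human's actual decision. Only Part 3 of the proof changes.

In category $C$, rank $u$ contributes at most $\mathbb E[\psi_u-\psi_{u-1}\mid C]$ to the conditional mean of $X_g$, and this quantity is at most $1/W$. In particular, we still have $\mathbb EX_g\le1$. The ranks at which she may deviate form an interval, over which the expected charge varies by at most $2\gamma$. Telescoping over this interval gives

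$$|\mathbb EX_g-H(g)|\le2\gamma+1/W.$$

The bound on $H(g_{t+1})$, and hence on $\Phi(\mathbf g)$, grows by at most $4\gamma+2/W$. ∎

## Appendix C. Impossibility proofs

### C.1 Two tools

The *view* of an interaction consists of $K$, $Y$, the human's own action, and her decision. A fully informed process sees the view together with $C$.

**Lemma 3.** *Let $(P_c)$ be a finite family of settings on common sets of categories, in which each human category has probability at most $2^{-d}$. Let $c$ be uniform, and write $F_c$ for team loss in $P_c$. Suppose that:*

*(i) for each permitted offer there is a distribution, not depending on $c$, whose total variation distance from the view in $P_c$ has mean at most $\kappa$;*

*(ii) each permitted output $f$ satisfies $\Pr_c[F_c(f)<b]\le\kappa$.*

*Then for every fully informed process making $T\le2^d$ interactions, there are a $c$ and a renaming of the human categories under which the output has team loss at least $b$ with probability at least $1-(T+1)\kappa-T^22^{-d}$.*

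*Proof.* First suppose the process sees only views. Simulate it by answering each offer from the distribution in (i). The simulated offers and output are independent of $c$.

Couple the real and simulated runs, using the same internal randomness and a maximal coupling of views for as long as the histories agree. By (i), the runs first differ at any given step with probability at most $\kappa$. By (ii), the simulated output has team loss below $b$ with probability at most $\kappa$. So the real output does with probability at most $(T+1)\kappa$.

Now let the process also see $C$, renamed by a uniformly random permutation. Renaming does not change team losses. Except with probability $T^22^{-d}$, the $T$ human categories are distinct. In that case their names form a uniform sequence of distinct names, independent of the instances, which the process could have generated itself. This reduces to the first case. Finally, average over $c$ and the permutation. ∎

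In every application, $\kappa=O(2^{-d/5})$ and $T\le2^{d/6}$, so the probability in Lemma 3 tends to $1$. The families in Theorems 2 and 3 consist of the settings $P_c$ under all renamings.

For $c\in\mathbb Z_N^{d+1}$ and $x\in\{0,1\}^d$, define the hash

$$\chi_c(x)=c_0+\sum_{i=1}^dc_ix_i\pmod N.$$

For uniform $c$, its values are uniform and pairwise independent. Indeed, the difference between two distinct strings has a coordinate $\pm1$, so the difference of their hashes is uniform, and $c_0$ supplies an independent uniform shift.

**Lemma 4.** *For $w:\{0,1\}^d\times\mathbb Z_N\to\mathbb R$, let*

$$\Delta_c(w)=\sup_t\Big|\Pr_x[w(x,\chi_c(x))<t]-\Pr_{x,e}[w(x,e)<t]\Big|,$$

*where $x$ and $e$ are independent and uniform. Then $\mathbb E_c\Delta_c(w)\le3\cdot2^{-d/3}$.*

*Proof.* For a set $E$ of pairs $(x,e)$, let $p(E)$ be its uniform measure and let $p_c(E)=\Pr_x[(x,\chi_c(x))\in E]$. By pairwise independence, $p_c(E)$ has mean $p(E)$ and variance at most $2^{-d}/4$.

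Order the pairs by $w$, so that each set $\{w<t\}$ is a prefix. Let $m=\lceil2^{d/3}\rceil$. Choose nested prefixes $E_0,\dots,E_m$, running from the empty set to the whole set, whose consecutive measures differ by at most $2/m$. Every prefix lies between two consecutive ones, so

$$\Delta_c(w)\le\frac2m+\max_i|p_c(E_i)-p(E_i)|.$$

Bounding the squared maximum by the sum of squares, its mean is at most $\sqrt{m2^{-d}/4}\le2^{-d/3}$. ∎

### C.2 Proofs of Theorem 2 and Theorem 3(b)

Fix a setting $P_0$ with instances $(B,J,Y)$, an ensemble $(g_s)_{s\in\mathbb Z_N}$ for it, and $\varepsilon>0$. Quantities in $P_0$ carry the subscript $0$. Implied constants may depend on these choices, but not on $d$.

Let $\Lambda=\lceil\varepsilon^{-2}\rceil$, and let $\Omega$ be the support of $(J,Y)$. For each $\omega\in\Omega$, let $\sigma_\omega:[N]\to\mathbb Z_N$ be a bijection listing the members in order of increasing loss at $\omega$.

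To define $P_c$, draw the following independently:

- an instance $(B,J,Y)$ from $P_0$;
- a uniform rank $Z\in[N]$;
- a table $\mathbf x$ of independent uniform strings $x_{\omega,i}\in\{0,1\}^d$, for $\omega\in\Omega$ and $i\in[\Lambda]$;
- a uniform index $i^*\in[\Lambda]$.

Put $e_{\omega,i}=\sigma_\omega(Z)+\chi_c(x_{\omega,i})$ and $\omega^*=(J,Y)$. The outcome is $Y$, and the categories are

$$C=(B,Z,\mathbf x),\qquad K=(J,\ x_{\omega^*,i^*},\ e_{\omega^*,i^*}).$$

These use $O(d)$ bits, and each human category has probability at most $2^{-d}$. The law of $Y$ given $C$ is its law given $B$. Hence $r(C)=r_0(B)$, and the human's own action depends only on $B$.

Let $\Pi$ consist of the at most $N^{d+1}$ machines

$$\pi_c(J,x,e)=g_{e-\chi_c(x)}(J).$$

For any machine $f$, let $f_{x,e}=f(\cdot,x,e)$, which is a machine for $P_0$. Put $\bar L_f(B)=\mathbb E_{x,e}L_0(f_{x,e},B)$, with $x$ and $e$ uniform.

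**Lemma 5.** *In every $P_c$ we have $\mathrm{OPT}_\Pi\le\Phi_0(\mathbf g)$. Condition (i) of Lemma 3 holds for all offers with $\kappa=O(2^{-d/3})$. For each machine $f$, except with probability $O(2^{-d/3})$ over $c$,*

$$F_c(f)\ge\mathbb E\min\{r_0(B),\bar L_f(B)\}-\varepsilon.\tag{3}$$

*Proof.* In $P_c$, the machine $\pi_c$ follows member $\sigma_{\omega^*}(Z)$ and has loss $q_Z(J,Y)$. Its team loss is therefore $\Phi_0(\mathbf g)$. This proves the first claim.

Fix a charge $\psi$. Its conditional mean given $C$ is

$$U=\sum_{\omega=(J',y)\in\Omega}\ \sum_{i=1}^\Lambda\frac{P_0(\omega\mid B)}{\Lambda}\ \psi\big((J',x_{\omega,i},e_{\omega,i}),\,y\big).$$

Given $(B,Z)$, the summands are independent. To *erase* entry $(\omega,i)$ means to replace $e_{\omega,i}$ in this sum by a fresh uniform element of $\mathbb Z_N$. For $\omega=(J',y)$ and $z\in[N]$, let

$$w_{\omega,z}(x,e)=\psi\big((J',x,\sigma_\omega(z)+e),\,y\big).$$

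Condition on $B$, $Z$, and all entries but $(\omega,i)$, whether erased or not. An event $\{U<t\}$ is then either constant or a threshold event for $w_{\omega,Z}(x_{\omega,i},\chi_c(x_{\omega,i}))$. So erasing that entry changes its probability by at most $\Delta_c(w_{\omega,Z})$. Erasing any set of entries, one at a time, changes it by at most

$$\xi_c:=\Lambda\sum_{\omega\in\Omega}\sum_{z\in[N]}\Delta_c(w_{\omega,z}).$$

By Lemma 4, $\mathbb E_c\xi_c=O(2^{-d/3})$, uniformly in $\psi$.

*The view.* Condition on $(B,J,Y,Z,i^*,x_{\omega^*,i^*})$. This fixes the whole view except the decision $\mathbf 1[U<r_0(B)]$, and leaves the other strings independent and uniform. Erasing every entry but $(\omega^*,i^*)$ therefore changes the view by at most $\xi_c$ in total variation.

After this erasure, $Z$ and $c$ enter the view only through $e_{\omega^*,i^*}$. Since $\sigma_{\omega^*}$ is a bijection, this element is uniform given all the random choices other than $Z$. So the modified view has a law that does not depend on $c$, which proves (i).

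*The output.* Take $\psi(K,y)=\ell(f(K),y)$, and obtain $U'$ from $U$ by erasing every entry. Since $\mathbb E\min\{r,U\}=\int_0^r\Pr[U\ge t]\,dt$ for any constant $r\in[0,1]$, conditioning on $(B,Z)$ gives

$$F_c(f)\ge\mathbb E\min\{r_0(B),U'\}-\xi_c.$$

Given $B$, the variable $U'$ has mean $\bar L_f(B)$ and variance at most

$$\sum_{\omega,i}\frac{P_0(\omega\mid B)^2}{4\Lambda^2}\le\frac1{4\Lambda}\le\frac{\varepsilon^2}4.$$

Replacing $U'$ by this mean therefore costs at most $\varepsilon/2$. By Markov's inequality, $\xi_c\le\varepsilon/2$ except with probability $O(2^{-d/3})$. This proves (3). ∎

*Proof of Theorem 2.* Since $\beta<\alpha(\ell)$, we can choose $P_0$ and $\mathbf g$ with

$$3\varepsilon:=\mathrm{OPT}(P_0)-\beta\Phi_0(\mathbf g)>0.$$

By concavity of the minimum, every machine $f$ satisfies

$$\mathbb E\min\{r_0(B),\bar L_f(B)\}\ge\mathbb E_{x,e}F_0(f_{x,e})\ge\mathrm{OPT}(P_0).$$

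By Lemma 5, Lemma 3 applies with $b=\mathrm{OPT}(P_0)-\varepsilon$. Finally, $b=\beta\Phi_0(\mathbf g)+2\varepsilon>\beta\,\mathrm{OPT}_\Pi+\varepsilon$. ∎

*Proof of Theorem 3(b).* Fix an integer $N>\beta$. Let $P_0$ have one human category, and let $J=Y$ be Bernoulli with mean $1/N$. Then $r_0=(N-1)/N^2$. Take $g_0(J)=1-J$, and $g_s(J)=J$ for $s\ne0$. Exactly one member errs on every instance, so $\Phi_0(\mathbf g)=r_0/N$. Put $3\varepsilon=r_0-\beta r_0/N>0$.

For every $f\in\Pi$ and uniform $e$, the machine $f_{x,e}$ is a uniformly random member of the ensemble. Hence $\bar L_f=1/N\ge r_0$. By Lemma 5, Lemma 3 applies with outputs restricted to $\Pi$ and $b=r_0-\varepsilon>\beta\,\mathrm{OPT}_\Pi+\varepsilon$. ∎

### C.3 Proof of Theorem 3(a)

**Part 1: the settings.** Fix an integer $N>4\beta$, and let

$$\rho=\frac1{2N^2},\qquad p=\frac{1+\rho}{2N-1+\rho}\ge\frac1{2N}.$$

Draw a type $Z\in\{1,2,3\}$, a number $V$, and an element $S\in\mathbb Z_N$ as follows.

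| $Z$ | $\Pr[Z]$ | $V$ | Probability of $V$ given $Z$ | Law of $S$ |
|---|---|---|---|---|
| 1 | $p(N-1)/N$ | $1$ | $\rho/(1+\rho)$ | uniform on nonzero values |
| | | $-\rho$ | $1/(1+\rho)$ | $0$ |
| 2 | $p/N$ | $1$ | $\rho/(1+\rho)$ | $0$ |
| | | $-\rho$ | $1/(1+\rho)$ | $0$ |
| 3 | $1-p$ | $\rho$ | $1/2$ | uniform on $\mathbb Z_N$ |
| | | $-\rho$ | $1/2$ | uniform on nonzero values |

Each type has $\mathbb E[V\mid Z]=0$. Also, $S$ is uniform given $V$. This is immediate for $V=1$ and $V=\rho$. For $V=-\rho$ it follows from the identity

$$\frac p{1+\rho}=\frac{1-p}{2(N-1)}.$$

Independently, draw $\theta$ uniformly from $\{i\rho2^{-d}:0\le i<2^d\}$ and $x$ uniformly from $\{0,1\}^d$. Define $P_c$ by

$$C=(\theta,Z),\qquad K=(x,\ S+\chi_c(x)),\qquad Y=\frac14+\frac{\theta+V}2\in[0,1].$$

These use $O(d)$ bits, and each human category has probability at most $2^{-d}$. For every $c$, the machine category $K$ is uniform and independent of $(\theta,V)$.

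The human's own action is $\mu=1/4+\theta/2$. Her loss is $\rho/4$ in types 1 and 2, and $\rho^2/4$ in type 3. So her overall loss $\bar r=\mathbb E\,r(C)$ does not depend on $d$ or $c$, and is at least $p\rho/4$.

**Part 2: a good delegate exists.** Let $\pi_c(x,e)$ equal $1/4-\rho/2$ if $e=\chi_c(x)$, and $3/4$ otherwise. Let $\Pi$ be the set of these machines. In type 1 of $P_c$, the machine $\pi_c$ has loss $\theta^2/4\le\rho^2/4$. Leaving types 2 and 3 to the human and using $\rho\le p/N$, we get

$$\mathrm{OPT}_\Pi\le\frac{\rho^2}4+\frac pN\cdot\frac\rho4\le\frac{2\bar r}N.\tag{4}$$

**Part 3: offers reveal almost nothing.** Fix an offer $(f,\phi)$ whose fee depends only on $K$. Let

$$G_c(C)=\mathbb E[\psi(K,Y)\mid C]-r(C),$$

so that the human delegates exactly when $G_c(C)<0$.

For fixed $C$, the conditional mean of $\psi$ is an average over $x$ of terms in $[-1,2]$. The term for $x$ depends on $c$ only through $\chi_c(x)$. Pairwise independence gives

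$$\mathrm{Var}_c\,G_c(C)\le\tfrac94\,2^{-d}.\tag{5}$$

Averaging over $c$ makes $K$ uniform and independent of $(C,Y)$. Since $r(C)$ is the conditional variance of $Y$, it cancels, leaving

$$\mathbb E_cG_c(C)=\mathbb E_K\big[(f(K)-\mu)^2+\phi(K)\big]=:\bar G(\mu).$$

This is a monic quadratic in $\mu$ that does not depend on $Z$.

Modify the view by replacing the decision with $\mathbf 1[\bar G(\mu)<0]$. By Part 1, the law of the modified view does not depend on $c$. Let $\gamma=2^{-2d/5}$. The two decisions can differ only in the following cases.

- $|G_c(C)-\bar G(\mu)|>\gamma$. By (5) and Chebyshev's inequality, this has probability $O(2^{-d/5})$.
- $|\bar G(\mu)|\le\gamma$. Then $\mu$ lies within $\sqrt\gamma$ of one of the two complex roots of $\bar G$. Since $\mu$ is uniform on $2^d$ points spaced $\rho2^{-d}/2$ apart, this has probability at most $8\sqrt\gamma/\rho+2^{1-d}=O(2^{-d/5})$.

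Thus condition (i) of Lemma 3 holds with $\kappa=O(2^{-d/5})$.

**Part 4: the output barely helps.** For any machine $f$, take $\phi=0$, so that $\bar G\ge0$. Then

$$\bar r-F_c(f)=\mathbb E_C\,(-G_c(C))^+\le\mathbb E_C\,|G_c(C)-\bar G(\mu)|.$$

By (5), the right side has mean $O(2^{-d/2})$ over $c$. Markov's inequality gives condition (ii) with $b=\bar r-2^{-d/4}$ and probability $O(2^{-d/4})$.

Finally, (4) gives $\beta\,\mathrm{OPT}_\Pi<\bar r/2$. With $\varepsilon=\bar r/4$, we have $b>\beta\,\mathrm{OPT}_\Pi+\varepsilon$ for all large $d$. Lemma 3 completes the proof. ∎
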